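\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{\C{\mathbb P}}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\ical}{\mathcal{I}}
\newcommand{\mcal}{\mathcal{M}}
\newcommand{\ncal}{\mathcal{N}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\xcal}{\mathcal{X}}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\title[Stable degeneration with arbitrary limit]{Projective embedding of K\"ahler--Einstein manifolds degenerating to an arbitrary stable variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

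\begin{document}

\begin{abstract}
Given a one-parameter family of canonically polarized manifolds degenerating to a stable variety, we determine the limits of the pluricanonical embeddings defined by bases that are orthonormal for the K\"ahler--Einstein metrics. All limits are projectively equivalent to one explicit degeneration of the central fiber, which is read off from the log canonical centers. The singularities are arbitrary, and any very ample power of the canonical bundle is allowed. For sequences of Riemann surfaces we find the optimal range of powers in a theorem of J.~Sun.
\end{abstract}

\maketitle
\tablecontents

\section{Introduction}

The moduli space of projective manifolds with ample canonical bundle is compactified by stable varieties. In dimension one this gives the Deligne--Mumford space $\overline{\mcal_g}$. Each of these manifolds has a unique K\"ahler metric with $\mathrm{Ric}(\omega)=-\omega$. The regular part of a stable variety has a canonical metric of the same kind \cite{BG}, which is the limit of the metrics in a one-parameter smoothing \cite{Song}.

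The embeddings by orthonormal sections of the $k$-th power of the canonical bundle need not converge to the stable variety. J.~Sun \cite{Sun1} discovered that for Riemann surfaces, and for $k$ large depending on the limit, each node is replaced by two projective lines. He extended this to higher dimensional families with smooth total space and simple normal crossing central fiber, first without triple intersections \cite{Sun2} and then with them \cite{Sun3}. In \cite{Sun3} the power $k$ is large, a subsequence is taken, and the new components are $(\CP^1)^q$-bundles over the strata. These proofs use explicit models of the metric, which are not known for general singularities, and \cite{Sun3} raises the problem of more general degenerations. Here we treat all stable degenerations.

More precisely, a \emph{stable degeneration} is a flat projective morphism $\pi:\xcal\to B$ from a normal variety to a smooth pointed curve $(B,0)$ with the following properties. The divisor $K=K_{\xcal/B}$ is $\mathbb Q$-Cartier and relatively ample, the pair $(\xcal,X_0)$ is log canonical, and the other fibers $X_t$ are smooth and connected of dimension $n$. Here $t$ is a coordinate centered at $0$, and we put
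$$L=-\log|t|.$$
The K\"ahler--Einstein metric $\omega_t$ gives $\hcal_{t,k}=H^0(X_t,kK)$ an $L^2$-norm $\|\cdot\|_t$. We write $\omega_0$ for the limit metric on $X_0^{\rm reg}$.

Let $f:\xcal'\to\xcal$ be a log resolution which is an isomorphism away from $X_0$, and write
$$f^*X_0=\sum b_iE_i,\qquad K_{\xcal'}+\sum E_i=f^*(K_\xcal+X_0)+\sum a_iE_i,\qquad a_i\geq0.$$
An \emph{lc stratum} is a connected component $S$ of an intersection of one or more $E_i$ with $a_i=0$. The images $f(S)$ are the log canonical centers of $(\xcal,X_0)$, which we simply call \emph{centers}. They include the components of $X_0$; the others are called \emph{proper}. To a center $Z$ we attach the numbers
$$c(Z)=n-\dim Z,\qquad p(Z)=\max\{n-\dim S: S\text{ an lc stratum},\ f(S)=Z\},$$
and, for fixed $k\geq1$, the \emph{weight}
$$w(Z)=(k-1)\,c(Z)+k\,p(Z).$$

Let $V$ be the complex span of a frame of $\pi_*\ocal(kK)$ near $0$, so that $V\cong\hcal_{t,k}$ for small $t\neq0$. We say that $s\in V$ vanishes on $Z$ if $s^r$ does, where $rK$ is Cartier. Put
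$$V_w=\{s\in V: s\text{ vanishes on every center of weight}>w\}.$$
Since $X_0$ is reduced, $V_{-1}=0$. We will see that the sections in $V_0$ are $L^2$ for $\omega_0$. Choose a basis $s_0,\dots,s_N$ of $V$ and integers $w_i\geq 0$ so that $V_w$ is spanned by the $s_i$ with $w_i\leq w$, and so that the $s_i$ with $w_i=0$ are orthonormal for $\omega_0$. The latter define a rational map $\Phi_0$ on $X_0$ if $V_0\neq0$.

Suppose that $kK_{X_t}$ is very ample for small $t\ne0$. Let $X_t^{(k)}\subset\CP^N$ be the image of $X_t$ under $[s_0:\dots:s_N]$, and let $X_0^{(k)}$ be the flat limit of these images. It is $X_0$ itself when $kK$ is relatively very ample. Define the flat limit
$$Y=\lim_{\tau\to0}\Lambda(\tau)X_0^{(k)},\qquad \Lambda(\tau)=\mathrm{diag}(\tau^{w_0},\dots,\tau^{w_N}).$$

\begin{theo}\label{main}
Let $\pi$ be any stable degeneration and let $k\geq1$.
\begin{enumerate}
\item There is a constant $C$ such that for all small $t\neq0$ and all $\lambda\in\C^{N+1}$,
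$$C^{-1}\sum|\lambda_i|^2L^{w_i}\leq\Big\|\sum\lambda_is_i\Big\|_t^2\leq C\sum|\lambda_i|^2L^{w_i}.$$
\item Suppose that $kK_{X_t}$ is very ample for small $t\neq0$. There are orthonormal bases of $\hcal_{t,k}$, with embeddings $\Phi_t:X_t\to\CP^N$, and matrices $A_t$ in a compact subset of $GL(N+1,\C)$, such that
$$A_t^{-1}\Phi_t(X_t)\longrightarrow Y\qquad(t\to0)$$
in the Hilbert scheme. Every accumulation point of $A_t$ commutes with $\Lambda$ and is the identity on the coordinates of weight zero.
\end{enumerate}
In particular every limit of the embedded manifolds, along any sequence $t_j\to0$ and for any orthonormal bases, is projectively equivalent to $Y$.
\end{theo}

For large $k$ the limit can be described by a blow-up. Let $\ical_w\subset\ocal_{X_0}$ be the ideal of the union of the centers of weight $>w$.

\begin{theo}\label{shape}
Let $k$ be sufficiently large and divisible. Then $V_0$ is the whole Bergman space of $(X_0^{\rm reg},\omega_0)$. The map $[\tau^{w_i}s_i]$ is a morphism on the blow-up of $X_0\times\C$ along $\sum_{w\geq0}\tau^w\ical_w$, and it sends the fiber $\tau=0$ onto the support of $Y$. In the following cases the whole family $\Phi_t(X_t)$ converges, for suitable orthonormal bases.
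\begin{enumerate}
\item The proper centers are points $o_1,\dots,o_l$. The Hausdorff limit is the image under $\Phi_0$ of the blow-up of $X_0$ at these points, together with the projective closures of the $l$ tangent cones, attached along the exceptional divisors.
\item $\xcal$ is smooth and $X_0$ has simple normal crossings. Here $A_t$ converges.
\end{enumerate}
\end{theo}

For example, take a general pencil of hypersurfaces of degree at least $n+3$ in $\CP^{n+1}$ through a member whose only singularity is an ordinary $(n+1)$-fold point. This point has $c=n$ and $p=1$, and the bubble is a cone over a Calabi--Yau hypersurface. For $n=1$ this cone is Sun's pair of lines.

For curves we can allow arbitrary sequences, as in \cite{Sun1}.

\begin{theo}\label{curves}
Let smooth curves $C_j$ converge in $\overline{\mcal_g}$ to a curve $C_0$ with $d$ nodes, and let $k\geq3$. An orthonormal basis of the Bergman space $\hcal_{0,k}$ of $C_0^{\rm reg}$ defines a morphism $\Phi_0$ from the normalization $\tilde C_0$ to $\CP^{N-d}\subset\CP^N$, which is an embedding if $k\geq4$. For suitable orthonormal bases, the images of the $C_j$ converge in the Hausdorff sense to the union of $\Phi_0(\tilde C_0)$ and, for each node, the lines joining the images of its two branches to a new coordinate point. Both bounds on $k$ are optimal.
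\end{theo}

We do not prove that $A_t$ converges for every stable degeneration. Thus the limit is always unique up to projective transformations, but we show that it is unique up to unitary ones only in the cases above. In dimension $n\ge2$ we consider only one-parameter families. Their algebraicity is used for the resolution and for Lemma \ref{mono}. Both are elementary for normal crossing fibers, so the holomorphic families of \cite{Sun3} are covered as well.

The proof uses no model for the metric. We show that near a center $Z$ the K\"ahler--Einstein volume form is $L^{-c(Z)-p(Z)}$ times an algebraic volume form, in the sense of Propositions \ref{lower} and \ref{upper}. Earlier general estimates \cite{Song,DGG,Tang} lose an unbounded factor, which we cannot afford. Our exponent refines the exponent $n+\nu$ of \cite{DGG,Tang} center by center. The lower bound combines Ko\l odziej's capacity method \cite{Kolodziej} with a barrier as in \cite{Song} and with logarithmic charts as in \cite{BJ} and in Y.~Li's uniform Skoda inequality \cite{Li}. The upper bound rests on Schumacher's positivity theorem \cite{Schumacher}. For curves we use frames like those of Masur \cite{Masur} for quadratic differentials.

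Section 2 collects the background and proves the lower bound by calculating in polydiscs. Section 3 proves the upper bound on the analogue of a collar. Section 4 deduces the theorems.

\section{Polydisc model}

We write $dd^c=\sqrt{-1}\partial\bar\partial$, omit $f^*$, and assume that $|t|$ is small. The constants $C$, and those implied by $\lesssim$ and $\asymp$, do not depend on $t$.

Fix $r$ and sections $\varpi_l$ of $rK$ that embed the fibers near $0$. They define a volume form $\mu_t=(\sum|\varpi_l|^2)^{1/r}$ on $X_t$ and a metric $|\cdot|$ on $K$, whose curvature $\theta$ is a multiple of the Fubini--Study form. For a section $s$ of $kK$, the function $|s|=|s^r|^{1/r}$ is continuous on $\xcal$. Write $\omega_t^n=e^{\varphi_t}\mu_t$. Then, ignoring a normalizing constant in the norm,
$$\omega_t=\theta+dd^c\varphi_t,\qquad \|s\|_t^2=\int_{X_t}|s|^2e^{-(k-1)\varphi_t}\mu_t .$$
The $\varphi_t$ form a smooth function $\varphi$ on the complement of $X_0$. We use three facts about it.
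\begin{itemize}
\item[(F1)] $\varphi\leq C$.
\item[(F2)] $\theta+dd^c\varphi\geq0$ on the total space, away from $X_0$ \cite{Schumacher}.
\item[(F3)] $\omega_t\to\omega_0$ smoothly on compact subsets of $X_0^{\rm reg}$ \cite{Song}.
\end{itemize}
To see (F1), note that for local holomorphic functions $g_i$ on $\xcal$ the form $dg_1\wedge\dots\wedge dg_n$ is a local section of $K$, so its norm is bounded. Hence $\theta^n\lesssim\mu_t$, and the maximum principle applies.

\begin{lem}\label{mono}
The number $p(Z)$ does not depend on the resolution. If $Z\subsetneq Z'$ are centers, then $p(Z)>p(Z')$.
\end{lem}
\begin{proof}
The quasi-monomial valuations of log discrepancy zero are the monomial valuations along the lc strata of any log resolution, or of any dlt modification. So $p(Z)+1$ is the largest rational rank of such a valuation with center $Z$, and we may compute it on a dlt modification.

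There, by Koll\'ar's theorem \cite[Theorem 10]{Kollar}, the strata that are minimal among those whose image contains $Z$ are $\mathbb P^1$-linked. In particular they all have the same image and the same dimension, which must be $Z$ and $n-p(Z)$. A stratum of dimension $n-p(Z')$ with image $Z'$ contains one of them, and contains it strictly.
\end{proof}

Put $m(Z)=c(Z)+p(Z)$. By the lemma, $m$ and $w$ increase strictly when the center gets smaller. In particular the centers of weight zero are the components of $X_0$.

We also use the following form of the compactness theorem for plurisubharmonic (psh) functions \cite[\S3.2 and \S4.1]{Hormander}.

\begin{lem}\label{compact}
Let $D$ be a compact subset of a connected complex manifold with a smooth volume form, and let $1\leq e<\infty$. There is $C$ such that $\|v\|_{L^e(D)}\leq C|\sup_Dv|$ for every psh function $v\leq0$ on the manifold.
\end{lem}

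\subsection*{The resolution}
We take $f$ to be a composition of blow-ups over $X_0$ which makes the ideal of every center principal. If $W$ is a union of centers, then $f^{-1}(W)$ is a union of divisors $E_i$. So for a component $S$ of $\bigcap_{i\in J}E_i$,
\begin{equation}\label{strata}
f(S)\subset W\iff f(E_i)\subset W\text{ for some }i\in J.
\end{equation}
Let $\xi_i\geq0$ be minus the logarithm of a smooth norm of the defining section of $E_i$. Then $dd^c\xi_i$ extends smoothly across $E_i$, and $\xi_i\leq L+C$ on $X_t$.

For a center $Z$, take sections of a multiple of $rK$ that generate its ideal, and let $\eta_Z\leq0$ be the logarithm of the sum of their squared norms. For an integer $m\geq0$ put
$$W_m=\bigcup_{m(Z)>m}Z,\qquad \eta_m=\sum_{m(Z)>m}\eta_Z.$$
Then $dd^c\eta_m\geq-C\theta$. Up to a bounded function, $-\eta_m$ is a combination with positive coefficients of those $\xi_i$ for which $f(E_i)\subset W_m$.

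Some combination of the $E_i$ is $f$-ample. Hence there is a K\"ahler form $\omega'$ near the central fiber of $\xcal'$ such that on $X_t$ we have $\omega'=\theta+dd^c\psi$ with $|\psi|\lesssim L$. For a large fixed $A$ and any $R>0$, the closed form $\gamma_R=A\omega'+R\sum dd^ce^{-\xi_i/R}$ on $X_t$ satisfies
\begin{equation}\label{gamma}
\gamma_R\geq\omega'+\frac1R\sum e^{-\xi_i/R}\sqrt{-1}\,\partial\xi_i\wedge\bar\partial\xi_i,\qquad\int_{X_t}\gamma_R^n\leq C,
\end{equation}
with $C$ independent of $R$.

\subsection*{Logarithmic coordinates}
Around each point of the central fiber of $\xcal'$, choose coordinates $z_0,\dots,z_n$ on a neighborhood of a closed unit polydisc $\overline U$. We require that the $E_i$ meeting it are coordinate hyperplanes and that $t$ is a constant multiple of $\prod z_i^{b_i}$. The constant shifts $L$ by a bounded amount, and we suppress it. If $\{z_i=0\}$ is not one of the divisors, we put $b_i=0$ and $a_i=1$. Finitely many of the smaller polydiscs $U'=\{|z_i|<e^{-1}\}$ cover all $X_t$ with $t$ small.

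Put $\zeta_i=-\log z_i$ and $x_i=\re\zeta_i$. Let $J$ be a nonempty set of indices with $b_i>0$, renumbered as $\{0,\dots,q\}$. Let $S_J$ be the component of $\bigcap_JE_i$ through the origin. Solving for $z_0$ gives $b_0$ holomorphic maps, the \emph{branches}, from the tube over
$$P=\Big\{x\in\R_{>0}^n:\ x_0:=\big(L-\textstyle\sum_{i\geq1}b_ix_i\big)/b_0>0\Big\}$$
to $U\cap X_t$. They are periodic under $2\pi\sqrt{-1}\,b_0\Z^n$, they have bounded degree on the quotient, and their images cover $U\cap X_t$ up to a null set. Let $\lambda_t$ be Lebesgue measure in $\zeta_1,\dots,\zeta_n$. Omitting another index with $b_i>0$ changes it by a constant factor. The definition of the $a_i$ says that
\begin{equation}\label{mu}
\mu_t\asymp e^{-2\sum_{i=0}^n a_ix_i}\lambda_t .
\end{equation}
For $\delta>0$ we consider on $U'\cap X_t$ the measure
\begin{equation}\label{nu}
\nu_J^\delta=e^{-\delta\sum_{i\notin J}x_i}\lambda_t,\qquad\text{of total mass }\lesssim L^q.
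\end{equation}
The same formula defines $\nu^\delta_\emptyset$. Since $\sum x_i\gtrsim L$, there is $\delta'>0$ such that
\begin{equation}\label{empty}
\nu_\emptyset^\delta\leq|t|^{\delta'}\nu_{\{0\}}^{\delta/2}\qquad\text{if }b_0>0.
\end{equation}

The capacity of a Borel set $\Sigma\subset X_t$ is
$$\Capa(\Sigma)=\sup\Big\{\int_\Sigma(\theta+dd^cv)^n:\ v\text{ is $\theta$-psh on }X_t,\ -1\leq v\leq0\Big\}.$$

\begin{lem}\label{volcap}
Let $J\neq\emptyset$, $q=|J|-1$ and $c=n-\dim f(S_J)$. For all Borel sets $\Sigma\subset X_t$,
$$L^{-q}\nu_J^\delta(\Sigma)\lesssim\min\{1,\ L^{2c}\Capa(\Sigma)^2\}.$$
\end{lem}
\begin{proof}
It suffices to treat the part of the measure carried by one branch, and to take $\Sigma$ compact. Write $\zeta'=(\zeta_1,\dots,\zeta_q)$, $\zeta''=(\zeta_{q+1},\dots,\zeta_n)$ and $|x''|=\sum_{i>q}x_i$. Put $\kappa=1/(4\sum b_i)$, and let $\Gamma\subset X_t$ be the image of the tube over
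$$Q=[\kappa L,2\kappa L]^q\times[1,2]^{n-q}.$$
On $Q$ we also have $x_0\geq\kappa L$.

\emph{Step 1: $\Capa(\Gamma)\gtrsim L^{-c}$.} The function $v=A\psi/L+\sum e^{-\xi_i/L}$ is uniformly bounded on $X_t$, and $\theta+dd^cv=(1-A/L)\theta+\gamma_L/L$. Therefore
$$\Capa(\Gamma)\gtrsim\int_\Gamma(\theta+\gamma_L/L)^n.$$
Let $\theta_S$ be the restriction of $\theta$ to $S_J$, viewed as a form in $\zeta''$. Its generic rank is $d=n-c$. On $\Gamma$, in the coordinates $\zeta$, we have $\theta=\theta_S+O(e^{-\kappa L})$. Since $\xi_i-x_i$ is smooth for $i\in J$, \eqref{gamma} gives
$$\theta+\gamma_L/L\gtrsim\theta_S+L^{-1}dd^c|\zeta''|^2+L^{-2}dd^c|\zeta'|^2\quad\text{on }\Gamma.$$
The integral is thus at least a constant times $L^{-(n-q-d)}L^{-2q}L^q=L^{-c}$.

\emph{Step 2: if $h\leq0$ is $\theta$-psh and $\sup_\Gamma h\geq-1$, then $\int|h|^{2n}\nu_J^\delta\lesssim L^q$.} Adding to $h$ a bounded negative potential of $\theta$ on $U$, we get a periodic psh function $v\leq h$ on the tube. The function $\hat v(x)=\sup_{\re\zeta=x}v$ is convex and nonpositive on $P$, and $\hat v(x^*)\geq-C$ at some $x^*\in Q$.

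Given $x\in P$, put $\sigma=\kappa/(1+|x''|)$. The point $x^*-\sigma(x-x^*)$ lies in $P$, because $\sigma x_i\leq x_i^*$ for $0\leq i\leq n$. Convexity gives $\hat v(x^*)\leq\frac{\sigma}{1+\sigma}\hat v(x)$, so
$$|\hat v(x)|\lesssim1+|x''|.$$
If $x_0,\dots,x_n\geq1$, a ball of fixed radius $2\rho$ about $x$ lies in $P$. We apply Lemma \ref{compact} to the tube over this ball, modulo the periods, and get
$$\int_{|\re\zeta-x|\leq\rho}|v|^{2n}\lambda_t\lesssim(1+|x''|)^{2n}.$$
Multiplying by $e^{-\delta|x''|}$ and summing over a maximal $\rho$-separated set of such $x$ proves the claim.

\emph{Step 3.} If $\Capa(\Sigma)\geq\Capa(\Gamma)$, the lemma follows from Step 1 and \eqref{nu}. Otherwise take any $M\geq1$ with $M^n\Capa(\Sigma)<\Capa(\Gamma)$. Let $h$ be the upper semicontinuous regularization of the supremum of all $\theta$-psh functions that are $\leq0$ on $X_t$ and $\leq-M$ on $\Sigma$. By the standard properties of this envelope \cite{GZ}, we have $-M\leq h\leq0$, and $h=-M$ on $\Sigma$ outside a pluripolar set. Moreover $(\theta+dd^ch)^n=0$ on $\{h<0\}\setminus\Sigma$.

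For $v$ as in the definition of capacity, $\{h<-1\}\subset\{h<v\}\subset\{h<0\}$. The comparison principle therefore gives
$$\Capa\{h<-1\}\leq\int_{\{h<0\}}(\theta+dd^ch)^n\leq M^n\Capa(\Sigma)<\Capa(\Gamma).$$
Hence $\sup_\Gamma h\geq-1$, and Step 2 yields $M^{2n}\nu_J^\delta(\Sigma)\lesssim L^q$. Now let $M^n$ increase to $\Capa(\Gamma)/\Capa(\Sigma)$ and use Step 1.
\end{proof}

\begin{prop}\label{lower}
For every integer $m\geq0$ and every $\epsilon>0$ there is $C_\epsilon$ such that
$$\varphi_t\geq-m\log L+\epsilon\eta_m-C_\epsilon\quad\text{on }X_t.$$
\end{prop}
\begin{proof}
Since $\eta_m\leq0$, we may assume that $\epsilon$ is so small that $\epsilon\, dd^c\eta_m\geq-\theta/2$. Put
$$\Psi=\varphi_t+m\log L-\epsilon\eta_m,\qquad\nu=L^{-m}e^{\epsilon\eta_m}\mu_t,$$
so that $\Psi$ is smooth on $X_t$ and $\omega_t^n=e^\Psi\nu$.

In a polydisc $U'$ let $J=\{i:a_i=0,\ f(E_i)\not\subset W_m\}$. By \eqref{mu}, $\nu\lesssim L^{-m}\nu_J^\delta$ for some $\delta>0$. If $J\neq\emptyset$, then $Z=f(S_J)$ is a center, and it is not contained in $W_m$ by \eqref{strata}. Hence $m\geq m(Z)\geq c(Z)+q$. If $J=\emptyset$ we use \eqref{empty}, where $|t|^{\delta'}$ is smaller than any power of $L$. In both cases Lemma \ref{volcap} applies, and summing over the polydiscs gives
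$$\nu(\Sigma)\leq C_1H(\Capa(\Sigma)),\qquad H(y)=\sum_{c=0}^n\min\{L^{-c},L^cy^2\}.$$

Let $g(\ell)=\Capa\{\Psi<-\ell\}$ and $0<\rho\leq1/2$. For $v$ as in the definition of capacity, apply the comparison principle to $\varphi_t+m\log L$ and $\epsilon\eta_m+\rho v-\ell$. The set where the first function is smaller lies between $\{\Psi<-\ell-\rho\}$ and $\{\Psi<-\ell\}$. Also $\theta+dd^c(\epsilon\eta_m+\rho v)\geq\rho(\theta+dd^cv)$. We obtain
\begin{equation}\label{iter}
\rho^ng(\ell+\rho)\leq\int_{\{\Psi<-\ell\}}e^\Psi\nu\leq C_1e^{-\ell}H(g(\ell)).
\end{equation}
Put $y_j=2^{-j}\int_{X_t}\theta^n$, and define $\rho_j>0$ by
$$(n+1)(2\rho_j)^n=\frac{H(y_j)}{y_j}=\sum_{c=0}^n\min\{(L^cy_j)^{-1},\,L^cy_j\}.$$
Each summand is at most $1$ and decays geometrically in $j$ on both sides of its maximum. So $\rho_j\leq1/2$, and $\sum_j\rho_j$ is bounded in terms of $n$ alone.

Choose $\ell_0$ with $2^{n+1}(n+1)C_1e^{-\ell_0}=1$ and put $\ell_{j+1}=\ell_j+\rho_j$. We have $g(\ell_0)\leq y_0$, and \eqref{iter} gives $g(\ell_j)\leq y_j$ by induction. The open set $\{\Psi<-\lim\ell_j\}$ thus has capacity zero, so it is empty.
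\end{proof}

\section{The collar model}

Fix a center $Z$, and put $d=\dim Z$, $c=c(Z)$ and $q=p(Z)$. Let $S$ be an lc stratum with $f(S)=Z$ which is a component of $E_0\cap\dots\cap E_q$. Choose a point $o\in S$ on no other $E_i$, such that $f(o)$ is a smooth point of $Z$ and a regular value of $f|_S$. Let $F$ be the connected component through $o$ of the fiber of $f|_S$. It is a compact manifold. Let $y=(y_1,\dots,y_d)$ be holomorphic functions on $\xcal$ near $f(o)$ which restrict to coordinates on $Z$ centered there.

Near $F$, the divisors $E_0,\dots,E_q$ and the equations $y=0$ cut out $F$ transversally. So we can cover $F$ by finitely many charts $(z^\alpha,y,u^\alpha)$ with $E_i=\{z_i^\alpha=0\}$ for $0\leq i\leq q$. Each is the product of a small polydisc in $(z^\alpha,y)$ and a neighborhood of the ball $|u^\alpha|\leq3$, and the parts $|u^\alpha|<1$ cover $F$. We arrange that the chart $\alpha=0$ is centered at $o$, meets no other $E_i$, and has $t=\prod_{i\leq q}z_i^{b_i}$.

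We use the maximum norm on $\R^{q+1}\times\C^d$. After multiplying $y$ by a large constant, and for $C$ large, the neighborhood
$$\ncal=\bigcup_\alpha\{\xi_0,\dots,\xi_q>C,\ |y|<2,\ |u^\alpha|<3\}$$
of $F$ is covered by the parts $|u^\alpha|<1$. For large $R$ consider on $\ncal\setminus\bigcup_{i\le q}E_i$ the map
$$\Pi=(\xi_0/R,\dots,\xi_q/R,\,y).$$
Let $\bcal$ and $\bcal'$ be the open balls of radius $1$ and $1/2$ about $(2,\dots,2,0)$. The \emph{collar} $T=\Pi^{-1}(\bcal)$ is relatively compact in the domain of $\Pi$. It is an open subset of the total space, which allows us to use (F2).

\begin{prop}\label{upper}
For large $R$ we have $\varphi\leq-m(Z)\log R+C$ on $\Pi^{-1}(\bcal')$, with $C$ independent of $R$.
\end{prop}
\begin{proof}
Add to $\varphi$ a bounded potential of $\theta$ near $f(o)$. By (F1) and (F2), the sum extends to a psh function $\phi\leq C$ on $\ncal$. Let $\Delta$ be the distance to the boundary of $\bcal$, and let $x^*\in T$ be a maximum point of the upper semicontinuous function $e^\phi(\Delta\circ\Pi)^{4n}$. Put $\delta=\frac12\Delta(\Pi(x^*))$. It suffices to show that
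\begin{equation}\label{goal}
e^{\phi(x^*)}\delta^{4n}\lesssim R^{-c-q}.
\end{equation}
Since $c+q\leq2n$, this is clear if $\delta R$ is at most a fixed constant. So we assume that $\delta R$ is large. The constants below depend on neither $R$ nor $\delta$.

Let $T(\rho)=\{|\Pi-\Pi(x^*)|<\rho\delta\}$. By the choice of $x^*$, the function
$$v=\phi-\phi(x^*)-4n\log2$$
is nonpositive on $T(1)$. We will show that it is bounded below on a large set, and compare the measure of that set with the Monge--Amp\`ere mass it can carry.

\emph{Step 1.} In each chart use the rescaled coordinates
$$\hat\zeta_i=\frac{-\log z_i^\alpha-\xi_i(x^*)}{\delta R},\qquad\hat y=\frac{y-y(x^*)}{\delta},\qquad u^\alpha.$$
As $\delta R$ is large, $\re\hat\zeta_i$ differs from $(\xi_i-\xi_i(x^*))/(\delta R)$ by less than $1/16$, and the period in $\im\hat\zeta_i$ is less than $1$. Thus $v$ is a nonpositive psh function on the fixed domain $\{|\re\hat\zeta|<\frac12,\ |\hat y|<\frac12,\ |u^\alpha|<3\}$. Put
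$$D_\alpha=\{|\re\hat\zeta|\leq\tfrac14,\ |\hat y|\leq\tfrac14,\ |u^\alpha|\leq2\}\subset T(\tfrac12).$$
By Lemma \ref{compact}, applied to the part $|\im\hat\zeta|\leq1$, and by periodicity, the mean of $|v|$ over $D_\alpha$ is at most $C|\sup_{D_\alpha}v|$.

Suppose that $\{|u^\alpha|<1\}$ and $\{|u^\beta|<1\}$ meet on $F$. Then a fixed fraction of $D_\alpha$ lies in $D_\beta$, namely the part where $|\re\hat\zeta|\leq1/8$ and $u^\alpha$ is in a certain fixed small ball. So a bound for the mean over $D_\alpha$ gives one for $|\sup_{D_\beta}v|$. Some $D_\alpha$ contains $x^*$, and $F$ is connected. Hence all the means are bounded, and there is $C_1$ such that $v>-C_1$ on at least half of $D_0$.

In the coordinates $(\log z,y,u)$, the set $D_0$ has volume $\asymp(\delta R)^{q+1}\delta^{2d}$. On it $\log t$ ranges over a cylinder of area $\lesssim\delta R$. Since $a_0=\dots=a_q=0$, the measure $\mu_t$ is comparable there to Lebesgue measure in $(\log z_1,\dots,\log z_q,y,u)$. By Fubini's theorem there is a value of $t$ for which
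\begin{equation}\label{big}
\mu_t\big(T(\tfrac12)\cap\{v>-C_1\}\big)\gtrsim(\delta R)^q\delta^{2d}\geq\delta^{2n}R^q.
\end{equation}

\emph{Step 2.} On $X_t\cap T$, for this $t$, consider the closed positive form
$$\beta=dd^c\sum|y_l|^2+\gamma_R/R.$$
Its first term has rank at most $d$ and is $\lesssim\omega'\leq\gamma_R$. By \eqref{gamma},
$$\int_{X_t\cap T}\beta^n\lesssim R^{-(n-d)}\int_{X_t}\gamma_R^n\lesssim R^{-c}.$$
If $\chi$ is a fixed cut-off function composed with $(\Pi-\Pi(x^*))/\delta$, then \eqref{gamma} also gives $\pm dd^c\chi\lesssim\delta^{-2}\beta$, because $\xi_0,\dots,\xi_q\leq3R$ on $T$. The psh function $\tilde v=\max\{v,-C_1\}$ is bounded by $C_1$ on $T(1)$. Integrating by parts $n$ times against nested cut-off functions, as in the Chern--Levine--Nirenberg inequality, we get
$$\int_{X_t\cap T(1/2)}(dd^c\tilde v)^n\lesssim\delta^{-2n}\int_{X_t\cap T}\beta^n\lesssim\delta^{-2n}R^{-c}.$$
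On the open subset $\{v>-C_1\}$ of $X_t\cap T$ we have $(dd^c\tilde v)^n=e^{\varphi_t}\mu_t\gtrsim e^{\phi(x^*)}\mu_t$. Together with \eqref{big}, this proves \eqref{goal}.
\end{proof}

Now let $t$ be any small value, and put $b=\sum_{i\leq q}b_i$ and $R=L/(2b)$. In the chart $\alpha=0$, with $x_i=-\log|z_i|$, define
$$O_t=X_t\cap\big\{|x_i/R-2|<1/(4b)\ \ (1\leq i\leq q),\ \ |y|<\tfrac12,\ \ |u|<1\big\}.$$
On $O_t$ we have $|x_0/R-2|<1/4$, so $O_t\subset\Pi^{-1}(\bcal')$. Therefore
\begin{equation}\label{core}
\varphi_t\leq-m(Z)\log L+C\quad\text{and}\quad|z_0|,\dots,|z_q|\leq|t|^{1/(2b)}\quad\text{on }O_t.
\end{equation}

\section{Convergence of projective embedding}

We first turn the two propositions into estimates for the inner product.

\begin{lem}\label{normupper}
Let $s,s'\in V$ and $w\geq0$. If $ss'$ vanishes on every center of weight $>w$, then $|\langle s,s'\rangle_t|\lesssim L^w$. If $w=0$, then $\langle s,s'\rangle_t$ converges to the $L^2$ product on $(X_0^{\rm reg},\omega_0)$, which is finite.
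\end{lem}
\begin{proof}
Let $W$ be the union of the centers of weight $>w$. In a polydisc $U'$ put $J=\{i:a_i=0,\ f(E_i)\not\subset W\}$. For $i\notin J$, either $a_i>0$ or $z_i$ divides $(ss')^r$. So $|ss'|\mu_t\lesssim\nu_J^{2\delta}$ for some $\delta>0$.

Suppose $J\neq\emptyset$. By \eqref{strata} the center $Z=f(S_J)$ is not contained in $W$, so $w(Z)\leq w$. Put $m=m(Z)$. By Lemma \ref{mono}, $Z\not\subset W_m$, so no $E_i$ with $i\in J$ maps into $W_m$. Thus $\eta_m\geq-C\sum_{i\notin J}x_i-C$ on $U'$. Proposition \ref{lower} with small $\epsilon$ now gives
\begin{equation}\label{major}
|ss'|e^{-(k-1)\varphi_t}\mu_t\lesssim L^{(k-1)m(Z)}\nu_J^\delta .
\end{equation}
By \eqref{nu} the right side has mass $\lesssim L^{(k-1)m(Z)+p(Z)}=L^{w(Z)}$. If $J=\emptyset$, the same argument with $m=0$, followed by \eqref{empty}, shows that the contribution of $U'$ tends to $0$.

If $w=0$ and $J\neq\emptyset$, then $Z$ is a component of $X_0$, $J=\{0\}$ and $b_0=1$. In the coordinates $z_1,\dots,z_n$, \eqref{major} gives an integrable majorant independent of $t$. The integrand converges almost everywhere by (F3). We conclude by dominated convergence and a partition of unity.
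\end{proof}

Fix a norm $|\cdot|_V$ on $V$.

\begin{lem}\label{normlower}
For each center $Z$ there is a semipositive Hermitian form $Q_Z$ on $V$, whose kernel consists of the sections vanishing on $Z$, such that
$$L^{w(Z)}Q_Z(s)\lesssim\|s\|_t^2+o(1)|s|_V^2$$
uniformly in $s\in V$.
\end{lem}
\begin{proof}
In the chart $\alpha=0$ of Section 3 write
$$s=h\cdot\Big(\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_q}{z_q}\wedge dy\wedge du\Big)^k.$$
Then $|h|\asymp|s|$, so $h$ is holomorphic on the whole chart. Let $Q_Z(s)$ be the integral of $|h(0,y,u)|^2$ over $|y|<1/2$, $|u|<1$. It is zero exactly when $s^r$ vanishes on $S$, that is, on $Z$.

By \eqref{core}, on $O_t$ we have $h=h(0,y,u)+O(|t|^{1/(2b)}|s|_V)$ and $e^{-(k-1)\varphi_t}\gtrsim L^{(k-1)m(Z)}$. Integrate over $O_t$. The variables $\log z_1,\dots,\log z_q$ contribute a factor $\asymp L^{p(Z)}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
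Let $s=\sum\lambda_is_i$. Lemma \ref{normupper} gives $\|s_i\|_t^2\lesssim L^{w_i}$, hence the upper bound in (1). For each $w\geq0$ the form $\sum_{w(Z)\geq w}Q_Z$ has kernel $V_{w-1}$, so it is $\gtrsim\sum_{w_i\geq w}|\lambda_i|^2$. By Lemma \ref{normlower},
$$\sum|\lambda_i|^2L^{w_i}\lesssim\sum_ZL^{w(Z)}Q_Z(s)\lesssim\|s\|_t^2+o(1)\sum|\lambda_i|^2.$$
The last term is absorbed by the left side. This proves (1).

Let $G_t$ be the Gram matrix of the sections $L^{-w_i/2}s_i$. By (1), $G_t$ and $G_t^{-1}$ are bounded. By Lemma \ref{normupper}, its $(i,j)$ entry is $O(L^{(w_i-w_j)/2})$ when $w_i<w_j$, and its block of weight zero tends to the identity. So $A_t=G_t^{-1/2}$ has the stated properties. Applying $A_t$ to these sections gives an orthonormal basis, for which
$$A_t^{-1}\Phi_t(X_t)=\Lambda(L^{-1/2})X_t^{(k)}.$$

Embed the Hilbert scheme equivariantly in the projective space of a representation of $GL(N+1,\C)$. Then $X_t^{(k)}$ is represented by a holomorphic vector $\Xi(t)$ with $\Xi(0)\neq0$. For some integer $e$ we have $\tau^{-e}\Lambda(\tau)\Xi(0)=\Xi_Y+O(\tau)$, where $\Xi_Y\neq0$ represents $Y$. Hence
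$$\tau^{-e}\Lambda(\tau)\Xi(t)=\Xi_Y+O(\tau)+O(|t|\,|\tau|^{-C}).$$
For $\tau=L^{-1/2}$ both errors tend to $0$. This proves (2). The last assertion follows because two orthonormal bases differ by an element of the compact group $U(N+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shape}]
Take $k$ such that $kK$ is a relatively very ample line bundle, $V\cong H^0(X_0,kK)$, and each of the finitely many sheaves $\ical_w(kK)$ is globally generated. Then the sections $\tau^{w_i}s_i$ generate the ideal $\sum\tau^w\ical_w$, so they define a morphism from its blow-up to $\CP^N\times\C$. The image is the closure of the family $\Lambda(\tau)X_0$, $\tau\neq0$. This gives the description of $Y$.

Let $s$ be an $L^2$ holomorphic section on $X_0^{\rm reg}$. By (F1) and (F3), $\int|s|^2\mu_0<\infty$. This forces $s$ to extend, with value zero, across the general points of the double locus. As $X_0$ is $S_2$, it extends to $X_0$. By inversion of adjunction $X_0$ is not klt at any point of a proper center, so $\mu_0$ has infinite mass near such a point, and $s$ vanishes there. Thus $s\in V_0$. The converse is part of Lemma \ref{normupper}.

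In case (1), let $\mathbf s$ be the orthonormal basis of $V_0$. Complete it by sections $\sigma_1,\dots,\sigma_l$, where $\sigma_\alpha$ vanishes at $o_\beta$ exactly when $\beta\neq\alpha$. By Lemma \ref{normupper}, $\langle\sigma_\alpha,\sigma_\beta\rangle_t$ is bounded for $\alpha\neq\beta$. So every accumulation point of $A_t$ is diagonal.

Near $o_\alpha$ the sections $\mathbf s$ generate the maximal ideal, and $|\sigma_\beta|\lesssim|\mathbf s|$ for $\beta\neq\alpha$. Let $e_\alpha$ be the coordinate point of $\sigma_\alpha$. As $(x,\tau)\to(o_\alpha,0)$, the limits of
$$[\mathbf s(x):\tau^{w(o_1)}\sigma_1(x):\dots:\tau^{w(o_l)}\sigma_l(x)]$$
therefore fill the lines joining $e_\alpha$ to the limits of $[\mathbf s(x)]$. The latter form a linearly embedded copy of the projectivized tangent cone at $o_\alpha$. So the support of $Y$ is the set described in (1). It is invariant under the diagonal matrices that fix the coordinates $\mathbf s$. Hence all subsequences have the same Hausdorff limit.

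In case (2) the centers are the strata of $X_0$, and $p=c$. We must show that $L^{-w}\langle s,s'\rangle_t$ converges for $s,s'\in V_w$ and $w=(2k-1)q$, $q\geq1$. We use two results of Zhang \cite[Proposition 3.1, Lemmas 3.2 and 3.3]{Zhang}, recalled in \cite[\S2]{Sun3}. First, in a chart of $\xcal$ with $t=z_0\cdots z_l$,
$$e^{-\varphi_t}\asymp(x_1\cdots x_l)^2\quad\text{where }x_0\geq\dots\geq x_l\geq1.$$
Second, near the open part $Z^\circ$ of a stratum with $c(Z)=q$, use the coordinates $(\zeta_1/L,\dots,\zeta_q/L,z_{q+1},\dots,z_n)$. Then every sequence $t_j\to0$ has a subsequence along which $\omega_t$ converges locally smoothly to a complete K\"ahler--Einstein metric on the product of $Z^\circ$ and the tube over an open simplex.

A complete metric with $\mathrm{Ric}(\omega)=-\omega$ is unique by the Schwarz lemma \cite{Yau}. So $L^{2q}e^{\varphi_t}$ converges locally uniformly in these coordinates as $t\to0$. Charts with $l<q$ contribute $O(L^{(2k-1)l})=o(L^w)$ to the product. If $l\geq q$, we integrate over the ordered region in the variables $x_i/L$ and $\im\zeta_i$ for $1\le i\leq q$, and $z_{q+1},\dots,z_n$. The integrand of $L^{-w}\langle s,s'\rangle_t$ converges almost everywhere, and it is bounded if $l=q$. If $l>q$, then $|ss'|\lesssim e^{-2x_{q+1}}$, which gives the majorant $Ce^{-2x_{q+1}}(x_{q+1}\cdots x_l)^{2k-2}$, integrable in $x_{q+1}\geq\dots\geq x_l$. Dominated convergence finishes the proof.
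\end{proof}

The same estimates give the size of the Bergman kernel $\rho_{t,k}$ of $\hcal_{t,k}$. For normal crossing fibers its maximum was found in \cite{Sun3}.

\begin{cor}
For every stable degeneration, and $k$ as in Theorem \ref{shape},
$$\min_{X_t}\varphi_t=-\max_Zm(Z)\log L+O(1),\qquad\max_{X_t}\rho_{t,k}\asymp L^{\max_Zc(Z)}.$$
\end{cor}
\begin{proof}
The first formula follows from \eqref{core} and Proposition \ref{lower}, since $\eta_m=0$ for $m=\max m(Z)$. By Theorem \ref{main}, $\rho_{t,k}\asymp\sum L^{-w_i}|s_i|^2e^{-k\varphi_t}$. Among the centers on which $s_i$ does not vanish, let $Z$ have the largest $m(Z)$. Then $w_i\geq w(Z)=km(Z)-c(Z)$, and $s_i$ vanishes on $W_{m(Z)}$. By Proposition \ref{lower} the $i$-th term is $\lesssim L^{c(Z)}$.

Conversely, for any center $Z$, Lemma \ref{mono} and global generation give an $s_i$ with $w_i\leq w(Z)$ that does not vanish on $Z$. By \eqref{core} its term is $\gtrsim L^{c(Z)}$ somewhere on $O_t$.
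\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
Write $C_j$ as the fiber over $b_j\to0$ in the Kuranishi family of $C_0$. Near the $\alpha$-th node this family is $\{zz'=t_\alpha(b),\ |z|,|z'|<1\}$. Put $L_\alpha=-\log|t_\alpha(b_j)|$.

The hyperbolic metrics $\omega_j$ converge locally uniformly away from the nodes \cite{Wolpert}. So on the boundary of the collar $\{|z|,|z'|\leq1/2\}$ they are comparable to the complete hyperbolic metric of the annulus $\{|z|,|z'|<1\}$. By the maximum principle they are comparable on the whole collar. On the half collar $|t_\alpha|^{1/2}\leq|z|\leq1/2$ this means
$$\omega_j\asymp\frac{\sqrt{-1}\,dz\wedge d\bar z}{|z|^2(\log|z|)^2}.$$

For $k\geq2$ the spaces $H^0(kK)$ form a vector bundle over the base. Near the node, a holomorphic section of it has the form
$$\big(r_\alpha(b)+z\,g(z,b)+z'g'(z',b)\big)(dz/z)^k$$
with holomorphic $r_\alpha,g,g'$. Let $D\subset\tilde C_0$ be the preimage of the nodes and let $M=kK_{\tilde C_0}+(k-1)D$. At $b=0$ the map $(r_1,\dots,r_d)$ has kernel $H^0(M)=\hcal_{0,k}$. It is onto because $H^1(M)=0$. So there is a holomorphic frame $\mathbf s,\sigma_1,\dots,\sigma_d$ with $r_\alpha(\mathbf s)=0$ and $r_\alpha(\sigma_\beta)=\delta_{\alpha\beta}$, where $\mathbf s$ is at $b=0$ the given orthonormal basis of $\hcal_{0,k}$.

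On the half collar, the product of the coefficients of two frame elements is $O(|z|)$ unless both are $\sigma_\alpha$. By dominated convergence the Gram matrix of $\mathbf s$ tends to the identity, and all other products are bounded except $\|\sigma_\alpha\|^2\asymp L_\alpha^{2k-1}$. Put $\epsilon_\alpha=\|\sigma_\alpha\|^{-1}$. The Gram matrix of $(\mathbf s,\epsilon_1\sigma_1,\dots,\epsilon_d\sigma_d)$ tends to the identity, so we may compute the limit with this basis.

On a component of genus $h$ containing $\ell$ points of $D$, we have $\deg M=k(2h-2)+(k-1)\ell$. By stability this is at least $2h$ for $k\geq3$, and at least $2h+1$ for $k\geq4$. So $M$ is base point free for $k\geq3$ and very ample for $k\geq4$.

Away from the nodes the maps therefore converge uniformly to $\Phi_0$. On the half collar write $\mathbf s=z\mathbf g+z'\mathbf g'$. Then $|\mathbf g(z,0)|\asymp1$, and $|z'|\leq|t_\alpha|^{1/2}=o(\epsilon_\alpha)$. The vector of homogeneous coordinates is thus
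$$\big(z\,\mathbf g(z,0),\ \epsilon_\alpha e_\alpha\big)+o(|z|+\epsilon_\alpha),$$
where $e_\alpha$ is the $\alpha$-th unit vector of $\C^d$. If $z$ tends to a nonzero value, the point tends to $\Phi_0(z)$. If $z\to0$, the ratio $z/\epsilon_\alpha$ can have any limit in $\CP^1$, and these limits fill the line from $\Phi_0(0)$ to $[0:e_\alpha]$. The other half collar gives the second line.

Finally, suppose that every component of $C_0^{\rm reg}$ is a thrice-punctured sphere. Then $M$ has degree $k-3$ on each component. For $k=3$ the map $\Phi_0$ contracts every component, and for $k=2$ we have $\hcal_{0,k}=0$. So neither bound can be lowered.
\end{proof}

\end{document}
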